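# Posterior contraction at polynomial rates for chaotic maps observed in Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic chaotic system is often seen only through one orbit corrupted by measurement error. For Gaussian errors, likelihood methods are known to be consistent in several such models. The attainable accuracy has remained open, and the analogy with errors-in-variables regression suggests logarithmic rates. We show that the rate is polynomial for uniformly expanding maps of the torus, in every dimension and at every noise level $\sigma$. For maps of smoothness $s$, Gaussian process posteriors contract in the uniform norm at rate $N^{-s/(2s+\kappa)}$ with $\kappa\lesssim1+\sigma^2$. This holds for the exact likelihood and for mildly misspecified surrogates. A minimax lower bound shows that this order of $\kappa$ cannot be improved when $s\ge1+\sigma^2$. The proofs combine a change of measure based on shadowing with a stability estimate for moments of long orbit segments.

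## 1 Introduction

### 1.1 Statistical inference for deterministic chaos

Many time series in the physical and biological sciences are modelled by a deterministic law of motion, with randomness entering only through the measuring device. On the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ this leads to
$$x_{t+1}=T(x_t),\qquad Y_t=x_t+\sigma\varepsilon_t \pmod{\mathbb Z^d},\qquad t=0,\dots,N-1, \tag{1}$$
with independent standard Gaussian vectors $\varepsilon_t$. The states are hidden, and the task is to recover the map $T$ from $Y=(Y_0,\dots,Y_{N-1})$.

One may read (1) as a non-linear inverse problem with forward map $(T,x_0)\mapsto(T^tx_0)_{t<N}$. When $T$ is chaotic, the Lipschitz constant of this map is exponential in $N$, so the contraction theory described in Nickl (2023) does not apply. One may also regress $Y_{t+1}$ on $Y_t$. This is regression with Gaussian errors in the covariates, for which minimax rates under independent sampling are logarithmic (Fan and Truong, 1993).

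Computation is difficult for the same reason. The likelihood is extremely irregular as a function of $x_0$ (Berliner, 1991). A common remedy is to add artificial noise to the dynamics, as in Meyer and Christensen (2000). The resulting posterior is then misspecified.

### 1.2 Prior works and contributions

Without measurement error, consistent estimators of $T$ were given by Adams and Nobel (2001). Lalley (1999) and Lalley and Nobel (2006) showed that orbits of hyperbolic systems can be denoised when the errors are bounded and small. They also showed that this is impossible for Gaussian errors, so one cannot first reconstruct the states and then fit the map.

The closest results are due to McGoff, Mukherjee, Nobel and Pillai (2015) and McGoff, Mukherjee and Nobel (2022). They prove consistency of maximum likelihood and of posterior distributions for compact families of noisily observed systems, without rates. Quantitative guarantees are among the problems raised in the survey of McGoff, Mukherjee and Pillai (2015). Deconvolution methods for hidden Markov chains (Lacour, 2008) require a transition density, and their rates are logarithmic for Gaussian errors and finite smoothness. We know of no earlier polynomial rate for nonparametric estimation of $T$ in (1).

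We prove the following for uniformly expanding maps and every $\sigma>0$.

- The exact posterior, and every mildly misspecified one, contracts at rate $N^{-s/(2s+\kappa)}$, where $\kappa=C(1+\sigma^2)$ does not depend on $s$ (Theorem 3.7).
- For $s\ge1+\sigma^2$, no estimator improves on a rate of the same form with $\kappa=c(1+\sigma^2)$ (Theorem 3.8). The noise level therefore enters the exponent of the rate.
- In regular parametric families, a moment estimator attains $N^{-1/2}$, and maximum likelihood attains $(\log N/N)^{1/2}$ (Theorem 4.2).

The contraction argument takes its plan from Seizilles and Siebel (2026), who treat regression with approximate forward maps and proxy variances. Their idea is that a likelihood error of order $\delta_N^2$ per observation costs a factor $e^{CN\delta_N^2}$ in a change of measure. This factor can be absorbed by tests built from a concentrated estimator, together with the tails of a rescaled Gaussian prior. We apply the idea twice: to numerical surrogates, and to maps near the true one. After the initial condition is integrated out, shadowing makes such a map a mildly misspecified version of the truth, although the two forward orbits from any common starting point may separate exponentially fast.

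The main new ingredient is the stability estimate of Proposition 3.6. It locates $T$ to exponential accuracy in $n$ from moments of $n$ consecutive states, using a *bounded* frequency in each state. Removing the noise from such moments costs only an exponential factor in $n$, and polynomial rates follow.

Several tools are classical. Pairing backward orbits goes back to Shub (1969), the martingale decomposition to Gordin (1969), and estimator-based tests to Giné and Nickl (2011). Polynomials that vanish at competing atoms are familiar from the method of moments for mixtures; see Wu and Yang (2020).

**Outline of the paper.** Section 2 describes the model and the prior. Section 3 states the contraction theorems and the lower bound. Section 4 treats artificial dynamical noise and parametric families. The results of Section 3 are proved in Section 5.

## 2 Setting

### 2.1 Notation and preliminaries

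We identify functions on $\mathbb T^d$ with periodic functions on $\mathbb R^d$, and write $\operatorname{dist}$ for the distance on $\mathbb T^d$. The spaces $C^j$ and $H^j$ have their usual meaning. Fix an integer matrix $A$. For a periodic $\theta:\mathbb R^d\to\mathbb R^d$ put
$$T_\theta(x)=Ax+\theta(x),\qquad J_\theta=|\det\nabla T_\theta|.$$
We use $T_\theta$ both for this map of $\mathbb R^d$ and for the induced map of $\mathbb T^d$. The loss is
$$\Delta_\infty(\theta,\theta')=\sup_x\operatorname{dist}(T_\theta x,T_{\theta'}x).$$

### 2.2 Regularity conditions on the map

For $\lambda>1$, let $\mathcal E(\lambda)$ be the set of $\theta\in C^3$ with $\|\nabla T_\theta(x)^{-1}\|\le1/\lambda$ for all $x$.

**Condition 2.1 (Expansion and smoothness).** Fix $\Lambda>\lambda>1$, $R>0$ and an integer $s\ge3$. The ground truth $\theta_0$ belongs to
$$\mathcal T_s=\{\theta\in\mathcal E(\lambda):\ \|\nabla T_\theta\|_\infty\le\Lambda,\ \|\nabla^2T_\theta\|_\infty\le\Lambda,\ \|\theta\|_{C^s}\le R\}.$$

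We also fix $\lambda'\in(1,\lambda)$. A constant is called *structural* if it depends only on $d,\lambda,\Lambda$. Other constants, written $C$, may depend on all fixed quantities. They never depend on $N$, on the block length $n$, or on the particular map in the class considered.

The transfer operator is $\mathcal L_\theta g(x)=\sum_{T_\theta y=x}g(y)/J_\theta(y)$. We use the following standard facts (Viana, 1997, Chapter 2; Baladi, 2000, Chapter 2). For each $M$ there are $C$ and $\xi<1$ such that every $\theta\in\mathcal E(\lambda')$ with $\|\theta\|_{C^3}\le M$ has an invariant probability density $\rho_\theta$ satisfying
$$\rho_\theta\ge C^{-1},\qquad\|\rho_\theta\|_{C^2}\le C,\qquad\Big\|\mathcal L_\theta^jg-\rho_\theta\int g\Big\|_\infty\le C\xi^j\|g\|_{C^1}. \tag{2}$$
The constants are uniform because the distortion and cone estimates behind (2) involve only the expansion rate and the bounds on the derivatives.

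### 2.3 Observation model and Bayesian approach

The data follow (1), with $\sigma>0$ known and $x_0$ uniformly distributed, independently of the errors. Let $\varphi_\sigma$ be the wrapped Gaussian density. The law $\mathbb P_\theta$ of $Y$ has density
$$p_\theta(y)=\int_{\mathbb T^d}\prod_{t<N}\varphi_\sigma(y_t-T_\theta^tx)\,dx.$$
A *surrogate likelihood* is a jointly measurable family of probability densities $q_\theta$, $\theta\in\mathcal E(\lambda')$, which may depend on $N$. With a prior $\Pi_N$, it gives the posterior
$$\widetilde\Pi_N(U\mid Y)=\frac{\int_{U\cap\mathcal E(\lambda')}q_\theta(Y)\,d\Pi_N(\theta)}{\int_{\mathcal E(\lambda')}q_\theta(Y)\,d\Pi_N(\theta)}.$$
The choice $q_\theta=p_\theta$ is the exact posterior.

### 2.4 Conditions on the prior

**Condition 2.2 (Rescaled prior).** Assume $s\ge2d+3$, and put
$$\beta=s-d-1,\qquad\delta_N=N^{-\beta/(2\beta+2d)}.$$
Let $(e_k)_{k\in\mathbb Z^d}$ be the real trigonometric basis, and let $\langle k\rangle=(1+|k|^2)^{1/2}$. The prior $\Pi_N$ is the law of
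$$\theta=(N\delta_N^2)^{-1/2}\sum_k\langle k\rangle^{-s}g_ke_k,\qquad g_k\overset{\text{iid}}{\sim}\mathcal N(0,I_d).$$

This is the usual rescaled prior of Nickl (2023). The regularisation sets are
$$\Theta(M)=\{\theta\in\mathcal E(\lambda'):\|\theta\|_{C^\beta}\le M\}.$$

## 3 Posterior contraction for noisy orbits

The surrogate is allowed the same order of error as in Seizilles and Siebel (2026).

**Condition 3.1 (Mild misspecification).** For every $M$ there is $c(M)$ such that, for all large $N$,
$$\sup_{\theta\in\Theta(M)}\ \sup_y\ \big|\log\big(q_\theta(y)/p_\theta(y)\big)\big|\le c(M)N\delta_N^2. \tag{MM}$$

### 3.1 Preliminary results

**Change of measure.** The first result says that perturbing an expanding system changes its log-likelihood only linearly in time.

**Proposition 3.2.** For each $M$ there is $C$ with the following property. Let $\theta\in\mathcal E(\lambda')$ with $\|\theta\|_{C^3}\le M$. Let $q$ be the density of $Y$ when $x_0$ is uniform, $x_{t+1}=T_\theta(x_t)+h_t(x_t)$, and the noise level is $\tilde\sigma$. If
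$$\ell:=\max_t\|h_t\|_{C^1}+|\tilde\sigma-\sigma|\le1/C,$$
then $\sup_y|\log(q(y)/p_\theta(y))|\le CN\ell$.

**Small ball computations.**

**Proposition 3.3.** Grant Condition 2.2. There are $C,M_0$ such that, for $\theta_0\in\mathcal T_s$, $M\ge M_0$ and all large $N$,
$$\Pi_N\big(\theta\in\Theta(M_0):\|\theta-\theta_0\|_{C^1}\le C\delta_N^2\big)\ge e^{-CN\delta_N^2},\qquad\Pi_N(\|\theta\|_{C^\beta}>M)\le e^{-M^2N\delta_N^2/C}.$$

**Existence of tests.** Fix an integer $D\ge1$. For $k=(k_0,\dots,k_{n-1})$ in $\mathcal K_n=(\{-D,\dots,D\}^d)^n$, define
$$\mu_\theta(k)=\int\exp\Big(2\pi i\sum_{t<n}k_t\cdot T_\theta^tx\Big)\rho_\theta(x)\,dx,\qquad\Delta_n(\theta,\theta')=\max_{k\in\mathcal K_n}|\mu_\theta(k)-\mu_{\theta'}(k)|.$$
These moments are estimated by
$$\hat\mu(k)=\frac{e^{2\pi^2\sigma^2|k|^2}}{N-n+1}\sum_{u=0}^{N-n}\exp\Big(2\pi i\sum_{t<n}k_t\cdot Y_{u+t}\Big).$$
Put $S=e^{2\pi^2\sigma^2dD^2}$, so that $e^{2\pi^2\sigma^2|k|^2}\le S^n$ on $\mathcal K_n$.

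**Proposition 3.4.** For $\theta\in\mathcal E(\lambda')$ with $\|\theta\|_{C^3}\le M$, for $n\le N/2$ and for $z>0$,
$$\mathbb P_\theta\Big(\max_{k\in\mathcal K_n}|\hat\mu(k)-\mu_\theta(k)|>z\Big)\le C(2D+1)^{dn}\exp\Big(-\frac{Nz^2}{Cn^2S^{2n}}\Big).$$

### 3.2 Basic contraction theorem

**Theorem 3.5.** Grant Conditions 2.1, 2.2 and 3.1. Fix $D$, and let $n=n_N\to\infty$ with $n\le N/2$. If $M$ is large enough, then for all large $N$,
$$\sup_{\theta_0\in\mathcal T_s}\mathbb E_{\theta_0}\widetilde\Pi_N\Big(\theta\notin\Theta(M)\ \text{ or }\ \Delta_n(\theta,\theta_0)>(2S)^n\delta_N\ \Big|\ Y\Big)\le3e^{-N\delta_N^2}.$$

### 3.3 Contraction result for the map

The next estimate converts information on moments into information on $T$.

**Proposition 3.6 (Stability).** There are structural constants $D\in\mathbb N$, $B>1$ and $\zeta\in(0,1)$ with the following property. For each $M$ there is $C$ such that, for all $n\ge2$, all $\theta\in\mathcal T_s$ and all $\tilde\theta\in\mathcal E(\lambda')$ with $\|\tilde\theta\|_{C^3}\le M$:

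(i) $\Delta_\infty(\tilde\theta,\theta)^2\le C\big(B^n\Delta_n(\tilde\theta,\theta)+\zeta^n\big)$.

(ii) If $h=\tilde\theta-\theta$ satisfies $n\|h\|_{C^2}\le1/C$, then
$$\|h\|_\infty\le C\big(B^n\Delta_n(\tilde\theta,\theta)+n\zeta^n\|h\|_{C^2}\big).$$

Part (i) already yields a polynomial rate. In part (ii) the remainder is proportional to $h$, which is what lets the exponent approach $1/2$ as $s$ grows.

**Theorem 3.7 (Polynomial contraction).** There is a structural constant $C_*$ such that the following holds with
$$\kappa=C_*(1+\sigma^2),\qquad\epsilon_N=N^{-s/(2s+\kappa)}.$$

(i) Under Conditions 2.1, 2.2 and 3.1, there is $L$ such that for all large $N$,
$$\sup_{\theta_0\in\mathcal T_s}\mathbb E_{\theta_0}\widetilde\Pi_N\big(\Delta_\infty(\theta,\theta_0)>L\epsilon_N\mid Y\big)\le3e^{-N\delta_N^2}.$$

(ii) Under Condition 2.1 alone, so for every $s\ge3$, there are $L$ and an estimator $\hat\theta$ such that
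$$\sup_{\theta_0\in\mathcal T_s}\mathbb P_{\theta_0}\big(\Delta_\infty(\hat\theta,\theta_0)>L\epsilon_N\big)\to0.$$

The numbers $D$ and $n$ occur only in the analysis. The posterior does not depend on them.

### 3.4 Lower bound

**Theorem 3.8.** Let $A=mI_d$ for an integer $m\ge2$ with $\lambda<m<\Lambda$. Put
$$\kappa_-=\begin{cases}1,&\sigma<1,\\ \max\big\{1,\min\{s,\,3\sigma^2/\log m\}\big\},&\sigma\ge1.\end{cases}$$
There is $c>0$ such that
$$\liminf_{N\to\infty}\ \inf_{\hat\theta}\ \sup_{\theta_0\in\mathcal T_s}\mathbb P_{\theta_0}\big(\Delta_\infty(\hat\theta,\theta_0)\ge cN^{-s/(2s+\kappa_-)}\big)\ge\tfrac14.$$

**Remark 3.9 (About the rate).** For $s\ge1+\sigma^2$, both $\kappa_-$ and $\kappa$ are of order $1+\sigma^2$. The two theorems thus determine the degree of ill-posedness up to a constant factor. We do not determine its exact value, nor its order when $s\ll\sigma^2$. The proofs use uniform expansion, and do not cover invertible hyperbolic systems or maps with critical points.

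## 4 Examples

### 4.1 Example 1: Artificial dynamical noise

Let $q_\theta$ be the likelihood of the state space model
$$x_{t+1}=\widetilde T_\theta(x_t)+\tau_N\omega_t,\qquad Y_t=x_t+\tilde\sigma_N\varepsilon_t.$$
Here $x_0$ is uniform, the $\omega_t$ are independent with $|\omega_t|\le1$, and $\widetilde T_\theta$ is a numerical approximation of $T_\theta$.

**Theorem 4.1.** Suppose that $\tau_N+|\tilde\sigma_N-\sigma|=O(\delta_N^2)$, and that $\sup_{\theta\in\Theta(M)}\|\widetilde T_\theta-T_\theta\|_{C^1}=O(\delta_N^2)$ for every $M$. Then Condition 3.1 holds, so Theorem 3.7(i) applies to this surrogate.

*Proof.* Condition on $(\omega_t)$, and apply Proposition 3.2 with $h_t=\widetilde T_\theta-T_\theta+\tau_N\omega_t$. The two-sided bound on the density ratio is preserved when we average over $(\omega_t)$. ∎

### 4.2 Example 2: Parametric families

Let $V\subset\mathbb R^p$ be compact. Suppose that $\theta_v\in\mathcal T_3$ for $v\in V$, and that
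$$\|\theta_v-\theta_{v'}\|_{C^2}\le C|v-v'|\le C^2\Delta_\infty(\theta_v,\theta_{v'}).$$
An example is $x\mapsto2x+v_1+v_2\sin2\pi x$ with $|v_1|,|v_2|\le1/10$. We write $v$ in place of $\theta_v$.

**Theorem 4.2.** There is a fixed $n$ such that a minimiser of $\max_{k\in\mathcal K_n}|\hat\mu(k)-\mu_v(k)|$ over $V$ converges to $v_0$ at rate $N^{-1/2}$ in probability. Every maximum likelihood estimator converges at rate $(\log N/N)^{1/2}$ in probability.

*Proof.* Suppose that $\Delta_n(v,v')\le(\zeta/B)^n$. Proposition 3.6(i) gives $|v-v'|\le C\zeta^{n/2}$. For a large fixed $n$, part (ii) then applies, and its last term can be absorbed on the left. Pairs with $\Delta_n(v,v')>(\zeta/B)^n$ are covered by the boundedness of $V$. Hence $|v-v'|\le C_1\Delta_n(v,v')$ on $V$, and the first claim follows from Proposition 3.4.

Put $z_N=L(\log N/N)^{1/2}$, and let $\Psi$ be the indicator of $\max_k|\hat\mu(k)-\mu_{v_0}(k)|>z_N/(2C_1)$. Cover $\{v\in V:|v-v_0|>z_N\}$ by $O(N^p)$ balls of radius $1/N$ with centres $v_j$ in that set. By Proposition 3.2, if the likelihood is maximised in one of these balls, then $p_{v_j}(Y)\ge e^{-C}p_{v_0}(Y)$ at its centre. This has probability at most
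$$\mathbb E_{v_0}\Psi+e^C\sum_j\mathbb E_{v_j}(1-\Psi)\le CN^{p-L^2/C},$$
by Proposition 3.4. The bound tends to zero for large $L$. ∎

## 5 Proofs of Section 3

### 5.1 Backward orbits and the change of measure

Let $T=T_\theta$ and $J=J_\theta$, with $\theta\in\mathcal E(\lambda')$. By Hadamard's theorem, $T$ is a diffeomorphism of $\mathbb R^d$, and its inverse is $1/\lambda'$-Lipschitz. Let $\mathcal J$ be a set of representatives of $\mathbb Z^d/A\mathbb Z^d$. The preimages of $x$ on the torus are $T^{-1}(x+j)$, $j\in\mathcal J$.

A *backward orbit* is specified by $x_n\in[0,1)^d$ and $j_0,\dots,j_{n-1}\in\mathcal J$, through $x_t=T^{-1}(x_{t+1}+j_t)$. Let $\nu_n$ have density $\prod_{t<n}J(x_t)^{-1}$ with respect to Lebesgue measure in $x_n$ and counting measure in the $j_t$. A change of variables gives, for periodic $G$,
$$\int_{\mathbb T^d}G(x,Tx,\dots,T^nx)\,dx=\int G(x_0,\dots,x_n)\,d\nu_n. \tag{3}$$
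The same formula holds when the map depends on $t$.

Now let $\widetilde T_t=T+h_t$, where $\|h_t\|_\infty\le\eta$ and $\|h_t\|_{C^1}\le\ell$ is small. Pair each backward orbit of $T$ with the backward orbit $(\tilde x_t)$ of $(\widetilde T_t)$ that has the same $x_n$ and the same $j_t$. Since $T(\tilde x_t)=\tilde x_{t+1}+j_t-h_t(\tilde x_t)$, we have
$$|\tilde x_t-x_t|\le(|\tilde x_{t+1}-x_{t+1}|+\eta)/\lambda'.$$
Consequently
$$|\tilde x_t-x_t|\le\frac{\eta}{\lambda'-1},\qquad|\log\widetilde J_t(\tilde x_t)-\log J(x_t)|\le C\ell. \tag{4}$$
If $\theta\in\mathcal E(\lambda)$, then $\lambda$ may replace $\lambda'$.

*Proof of Proposition 3.2.* Write $p_\theta$ and $q$ in the form (3), with $n=N-1$. The function $\log\varphi_\sigma(y)$ is smooth in $(\sigma,y)$. By (4), the logarithms of the two integrands, including the Jacobians, differ by at most $CN\ell$ on paired orbits. Integrating proves the claim. ∎

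We also need a perturbation bound for the invariant density. If $\theta,\tilde\theta\in\mathcal E(\lambda')$ are bounded in $C^3$ and $h=\tilde\theta-\theta$, then
$$\|\rho_{\tilde\theta}-\rho_\theta\|_\infty\le C\|h\|_{C^2}. \tag{5}$$
Indeed, the two inverse maps differ by $O(\|h\|_{C^1})$ in $C^1$, and the reciprocal Jacobians differ by $O(\|h\|_{C^2})$ in $C^1$. Since $\rho_\theta/J_\theta$ is bounded in $C^2$, the function $g=(\mathcal L_{\tilde\theta}-\mathcal L_\theta)\rho_\theta$ satisfies $\|g\|_{C^1}\le C\|h\|_{C^2}$. It has integral zero, and $\rho_{\tilde\theta}-\rho_\theta=\sum_{j\ge0}\mathcal L_{\tilde\theta}^jg$. Now apply (2).

### 5.2 Small ball computations

*Proof of Proposition 3.3.* Put $K=(N\delta_N^2)^{1/d}$, so that $\delta_N^2=K^{-\beta}$. The unscaled series converges almost surely in $H^{s-(d+1)/2}$, which embeds into $C^\beta$. Fernique's theorem gives the second inequality.

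For the first, consider the event that every component of $g_k$ has modulus at most $(\langle k\rangle/\langle K\rangle)^\beta$, for all $|k|\le K$. Its probability is at least $e^{-CK^d}$, because
$$\sum_{|k|\le K}\big(1+\log(\langle K\rangle/\langle k\rangle)\big)\le CK^d.$$
On this event, the part of $\theta$ with frequencies $|k|\le K$ has $H^{d+1}$-norm at most $CK^{-\beta}$, and has bounded $H^{s-(d+1)/2}$-norm.

The remaining part is independent of this event. Its expected squared $H^{d+1}$-norm is of order $K^{-d}\sum_{|k|>K}\langle k\rangle^{-2\beta}\le CK^{-2\beta}$, and its expected squared $H^{s-(d+1)/2}$-norm is bounded. By Markov's inequality it obeys the same two bounds with probability at least $1/2$. Since $H^{d+1}$ embeds into $C^1$, the symmetric set
$$U=\{\|\theta\|_{C^1}\le C\delta_N^2,\ \|\theta\|_{C^\beta}\le C\}$$
has $\Pi_N(U)\ge e^{-CK^d}$.

The Cameron–Martin formula (Giné and Nickl, 2016, Corollary 2.6.18) gives
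$$\Pi_N(\theta_0+U)\ge e^{-K^d\|\theta_0\|_{H^s}^2/2}\,\Pi_N(U).$$
Finally, $\lambda'<\lambda$ implies that $\theta_0+U\subset\Theta(M_0)$ for a suitable $M_0$ and all large $N$. ∎

### 5.3 Concentration of the empirical moments

*Proof of Proposition 3.4.* By (2), we may take $x_0\sim\rho_\theta$ at the cost of a constant factor in the probability. Fix $k$, and put
$$f(x)=\exp\Big(2\pi i\sum_{t<n}k_t\cdot T^tx\Big).$$
Given $x_0$, the mean of $\hat\mu(k)$ is the average of $f(x_u)$ over $0\le u\le N-n$. Changing one error $\varepsilon_t$ changes $\hat\mu(k)$ by at most $4nS^n/N$. McDiarmid's inequality, applied to the real and imaginary parts, gives the required bound for the deviation from this conditional mean.

It remains to control the average of $f(x_u)$. Define $Ug=\mathcal L_\theta(g\rho_\theta)/\rho_\theta$, so that $\mathbb E[g(x_u)\mid x_{u+1}]=Ug(x_{u+1})$. Along a backward orbit, $\|\partial x_t/\partial x_n\|\le(\lambda')^{t-n}$. Differentiating the sum over backward orbits therefore gives $\|\mathcal L_\theta^n(f\rho_\theta)\|_{C^1}\le C$.

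Put $\bar f=f-\mu_\theta(k)$. Then $\|U^j\bar f\|_\infty\le2$ for all $j$, and $\|U^{n+j}\bar f\|_\infty\le C\xi^j$ by (2). Thus $v=\sum_{j\ge1}U^j\bar f$ satisfies $\|v\|_\infty\le Cn$. The function $g=\bar f+v-v\circ T$ has $Ug=0$. Hence the $g(x_u)$ are reverse martingale differences bounded by $Cn$, and their sum differs from $\sum_u\bar f(x_u)$ by at most $Cn$.

Azuma's inequality now gives a tail bound $C\exp(-Nz^2/(Cn^2))$. The boundary term is absorbed into $C$, since this bound is trivial for $z\le Cn/N$. A union bound over $\mathcal K_n$ completes the proof. ∎

### 5.4 Proof of Theorem 3.5

Put $z_N=(2S)^n\delta_N$, and let $\Psi_N$ be the indicator of $\max_k|\hat\mu(k)-\mu_{\theta_0}(k)|>z_N/2$. Define
$$F_N=\{\theta\in\Theta(M):\Delta_n(\theta,\theta_0)>z_N\}.$$
Since $4^n/n^2$ grows faster than $n$, Proposition 3.4 gives, for each fixed $M$,
$$\mathbb E_{\theta_0}\Psi_N+\sup_{\theta\in F_N}\mathbb E_\theta(1-\Psi_N)\le e^{-a_NN\delta_N^2},\qquad a_N\to\infty.$$

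On the small ball of Proposition 3.3, Proposition 3.2 and (MM) give $q_\theta/p_{\theta_0}\ge e^{-CN\delta_N^2}$. Hence, for every $y$,
$$\int_{\mathcal E(\lambda')}\frac{q_\theta(y)}{p_{\theta_0}(y)}\,d\Pi_N(\theta)\ge e^{-C_1N\delta_N^2},$$
where $C_1$ does not depend on $M$.

For $\theta\in F_N$, changing measure gives
$$\mathbb E_{\theta_0}\Big[(1-\Psi_N)\frac{q_\theta}{p_{\theta_0}}\Big]\le e^{c(M)N\delta_N^2}\,\mathbb E_\theta(1-\Psi_N).$$
For $\theta\notin\Theta(M)$ we use only $\mathbb E_{\theta_0}[q_\theta/p_{\theta_0}]=1$. By Fubini's theorem, the expectation in the theorem is at most
$$e^{-a_NN\delta_N^2}+e^{(C_1+c(M)-a_N)N\delta_N^2}+e^{(C_1-M^2/C)N\delta_N^2}.$$
Choose $M$ large, and then $N$ large. ∎

### 5.5 Proof of Proposition 3.6

Write $T=T_\theta$, $J=J_\theta$ and $\rho=\rho_\theta$, and use tildes for $\tilde\theta$. In this proof, lower-case $c,c_1,\dots$ are structural. Fix $x^*\in\mathbb T^d$, and put
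$$x_t^*=T^tx^*,\qquad d_t(x)=\operatorname{dist}(x,x_t^*).$$
We construct a weight, of bounded degree in each state, that concentrates $x_0$ exponentially close to $x^*$. Throughout, $\eta\ge0$ is sufficiently small and $n\eta\le1$.

**Step 1: The weights.** Let $\mathcal Y_t$ be the set of preimages of $x_{t+1}^*$ other than $x_t^*$. It is non-empty and has fewer than $\Lambda^d$ elements. Distinct preimages of a point are at distance at least $1/\Lambda$, because the images of their lifts differ by a non-zero integer vector.

Put $Q(x)=d^{-1}\sum_i\sin^2(\pi x_i)$, which is comparable to $\operatorname{dist}(x,0)^2$. Define
$$P_t(x)=\prod_{y\in\mathcal Y_t}\frac{Q(x-y)}{Q(x_t^*-y)},\qquad f_t(x)=\big(1-Q(x-x_t^*)\big)^{D_0}P_t(x).$$
The function $P_t$ has a structural Lipschitz constant, equals $1$ at $x_t^*$, and vanishes on $\mathcal Y_t$.

For $r<1/(4\Lambda)$ and $\epsilon>0$, set
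$$\omega_t(x)=\begin{cases}1+c_1\big(d_t(x)+\eta\big),&d_t(x)\le r,\\ \epsilon\big(d_{t+1}(Tx)+\eta\big),&d_t(x)>r.\end{cases}$$
We claim that $c_1$ can be chosen independently of $r$ and $\epsilon$, and then $D_0$ in terms of $r$ and $\epsilon$, so that
$$f_t(x+z)\le\omega_t(x),\qquad|\nabla f_t(x+z)|\le C\omega_t(x)\qquad\text{for }|z|\le\frac{\eta}{\lambda-1}. \tag{6}$$

If $d_t(x)\le r$, this follows from $f_t\le P_t$ and $\omega_t\ge1$.

Suppose that $d_t(x)>r$. The point $x$ lies within $d_{t+1}(Tx)/\lambda$ of a preimage of $x_{t+1}^*$. Either that preimage belongs to $\mathcal Y_t$, or $d_{t+1}(Tx)>r$. In both cases
$$\operatorname{dist}(x+z,\mathcal Y_t)\le(c/r)\big(d_{t+1}(Tx)+\eta\big).$$
For small $\eta$ we also have $d_t(x+z)\ge r/2$, so
$$f_t(x+z)\le ce^{-D_0r^2/c}\operatorname{dist}(x+z,\mathcal Y_t).$$
A large $D_0$ gives the first bound in (6). The second holds because $f_t\ge0$ vanishes on $\mathcal Y_t$, so its gradient vanishes there too.

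**Step 2: Concentration of the weighted orbits.** Define the positive operators
$$\mathcal M_tg(x)=\sum_{Ty=x}\frac{J(x_t^*)}{J(y)}\,\omega_t(y)g(y).$$
At most one preimage $y$ of $x$ has $d_t(y)\le r$. For this preimage, $d_t(y)\le d_{t+1}(x)/\lambda$ and $J(x_t^*)/J(y)\le1+c\,d_t(y)$. All other preimages together carry weight at most $c\epsilon(d_{t+1}(x)+\eta)$. Hence, for $\eta\le r$,
$$\mathcal M_td_t\le(1+cr)\,d_{t+1}/\lambda+c\epsilon(d_{t+1}+\eta).$$

Put $\zeta=(1+1/\lambda)/2$. Fix structural $r$ and $\epsilon$ so small that
$$\mathcal M_t1\le1+c_2(d_{t+1}+\eta),\qquad\mathcal M_td_t\le\zeta d_{t+1}+\eta. \tag{7}$$
This also fixes a structural $D_0$.

If $g\le a_0+b_0d_0$ with $a_0,b_0\ge0$, then (7) gives $\mathcal M_{t-1}\cdots\mathcal M_0g\le a_t+b_td_t$, where
$$a_{t+1}=(1+c_2\eta)a_t+\eta b_t,\qquad b_{t+1}=c_2a_t+\zeta b_t.$$
The quantity $a_t+\eta b_t/(1-\zeta)$ grows by a factor at most $1+c\eta$ in each step. Since $n\eta\le1$, we obtain $a_t\le c(a_0+\eta b_0)$ for $t\le n$. It follows that $b_n\le\zeta^nb_0+c(a_0+\eta b_0)$.

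For functions of a backward orbit, write
$$I[G]=\prod_{t<n}J(x_t^*)\int G\,d\nu_n,\qquad\Omega=\prod_{t<n}\omega_t(x_t).$$
Then $I[g(x_0)\Omega]=\int\mathcal M_{n-1}\cdots\mathcal M_0g$. Taking $g=1$ and $g=d_0$ gives
$$I[\Omega]\le C,\qquad I[d_0(x_0)\Omega]\le C(\zeta^n+\eta). \tag{8}$$

Put $F(x)=\prod_{t<n}f_t(x_t)$. For any perturbed orbit with $|\tilde x_t-x_t|\le\eta/(\lambda-1)$, we claim that
$$I[F(\tilde x)]\ge1/C. \tag{9}$$
Restrict $x_n$ to a small ball of fixed radius $r_1$ about $x_n^*$, and keep only the branch that follows the reference orbit. On this branch $d_t(x_t)\le r_1\lambda^{t-n}$. Since $f_t(x_t^*)=1$,
$$f_t(\tilde x_t)\,\frac{J(x_t^*)}{J(x_t)}\ge\exp\big(-C(r_1\lambda^{t-n}+\eta)\big).$$
The product of these bounds over $t<n$ is bounded below, which proves (9).

**Step 3: Comparison of moments.** Let $\langle G\rangle$ and $\langle G\rangle^\sim$ be the stationary expectations of $G(x_0,\dots,x_{n-1})$ under $T$ and $\widetilde T$, each multiplied by $\prod_{t<n}J(x_t^*)\le\Lambda^{dn}$.

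Put $D=D_0+\lceil\Lambda^d\rceil$. The absolute Fourier coefficients of each $f_t$ have a structural bound on their sum. Let $\psi(x_0,x_1)$ be a trigonometric polynomial with bounded coefficients and degree at most one in each coordinate. Then $\psi F$ has frequencies in $\mathcal K_n$, and for a structural $B$,
$$|\langle\psi F\rangle^\sim-\langle\psi F\rangle|\le CB^n\Delta_n(\tilde\theta,\theta). \tag{10}$$

**Step 4: Proof of (i).** Take $\eta=0$ and
$$\psi=Q(x_0-x_0^*)+Q(x_1-x_1^*).$$
On orbits of $T$ we have $\psi\le Cd_0(x_0)$. So (2), (6), (8) and (9) give $\langle\psi F\rangle\le C\zeta^n$ and $\langle F\rangle\ge1/C$.

Put $e=\operatorname{dist}(\widetilde Tx^*,Tx^*)$. On orbits of $\widetilde T$, Lipschitz continuity gives $e\le Cd_0(x_0)+d_1(x_1)$, and hence $e^2\le C\psi$. Applying (10) to $1$ and to $\psi$, we obtain
$$e^2\langle F\rangle\le C\langle\psi F\rangle^\sim+CB^n\Delta_n\le C(\zeta^n+B^n\Delta_n).$$
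Take the supremum over $x^*$.

**Step 5: Proof of (ii).** Take $\eta=\|h\|_\infty$, and pair the backward orbits of $T$ and $\widetilde T$ as in Section 5.1. By (3),
$$\langle G\rangle=I[\rho(x_0)G(x)],\qquad\langle G\rangle^\sim=I[\rho(x_0)\,w\,G(\tilde x)],$$
where
$$w=\frac{\tilde\rho(\tilde x_0)}{\rho(x_0)}\prod_{t<n}\frac{J(x_t)}{\widetilde J(\tilde x_t)}.$$
By (2), (4) and (5), $|\log w|\le Cn\|h\|_{C^2}$. Differentiating $F$ along the segment from $x$ to $\tilde x$ and using (6) gives $|F(\tilde x)-F(x)|\le Cn\eta\,\Omega$. Therefore
$$F(\tilde x)\le\Omega,\qquad|wF(\tilde x)-F(x)|\le Cn\|h\|_{C^2}\,\Omega. \tag{11}$$

Let $\operatorname{sn}(u)=(\sin(2\pi u_i)/2\pi)_{i\le d}$, and choose the vector-valued polynomial
$$\psi(x_0,x_1)=\operatorname{sn}(x_1-x_1^*)-\nabla T(x^*)\operatorname{sn}(x_0-x_0^*).$$
On orbits of $T$ we have $|\psi|\le Cd_0$, where $d_0=d_0(x_0)$. Put $z_t=\tilde x_t-x_t$. Taylor's formula gives
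$$z_1=h(\tilde x_0)+\nabla T(x^*)z_0+O\big(\eta(d_0+\eta)\big),$$
$$\psi(\tilde x)-\psi(x)=z_1-\nabla T(x^*)z_0+O\big(\eta(d_0+\eta)\big).$$
Combining the two,
$$\psi(\tilde x)-\psi(x)=h(x^*)+O\big(\|h\|_{C^1}(d_0+\eta)\big). \tag{12}$$

Now decompose
$$\langle\psi F\rangle^\sim-\langle\psi F\rangle=I\big[\rho w\,(\psi(\tilde x)-\psi(x))F(\tilde x)\big]+I\big[\rho\,\psi(x)\,(wF(\tilde x)-F(x))\big].$$
By (8), (11) and (12), the right-hand side equals
$$h(x^*)\,I[\rho wF(\tilde x)]+O\big(n\|h\|_{C^2}(\zeta^n+\eta)\big).$$
The coefficient of $h(x^*)$ is bounded below by (9). Using (10) and taking the supremum over $x^*$ gives
$$\eta\le CB^n\Delta_n+Cn\|h\|_{C^2}(\zeta^n+\eta).$$
The last occurrence of $\eta$ is absorbed on the left when $n\|h\|_{C^2}$ is small. ∎

### 5.6 Proof of Theorem 3.7

Put $\gamma=\zeta^{1/4}$. Let $3\le b\le s$ be an integer, let $\theta_0\in\mathcal T_s$, and let $\theta\in\mathcal E(\lambda')$ with $\|\theta\|_{C^b}\le M$. We first show that, for all large $n$,
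$$\Delta_n(\theta,\theta_0)\le B^{-n}\gamma^{bn}\quad\Longrightarrow\quad\Delta_\infty(\theta,\theta_0)\le C\gamma^{bn}. \tag{13}$$

By Proposition 3.6(i), $\eta=\Delta_\infty(\theta,\theta_0)$ is exponentially small in $n$. Subtracting a bounded integer vector from $\theta$ does not change the map of the torus, so we may assume that $h=\theta-\theta_0$ has $\|h\|_\infty=\eta$. Interpolation gives $\|h\|_{C^2}\le C\eta^{1-2/b}$. Thus Proposition 3.6(ii) applies, and
$$\eta\le C\gamma^{bn}+Cn\zeta^n\eta^{1-2/b}.$$
Hence $\eta\le C\gamma^{bn}+C(n\zeta^n)^{b/2}\le C\gamma^{bn}$, which proves (13).

Given a small $\delta>0$, let $n(\delta)$ be the largest integer $n$ with $(2S)^n\delta\le B^{-n}\gamma^{bn}$. Then $n(\delta)\asymp\log(1/\delta)$, and
$$\gamma^{bn(\delta)}\le C\delta^{b/(b+\kappa_0)},\qquad\kappa_0=\frac{\log(2BS)}{\log(1/\gamma)}. \tag{14}$$
Since $\log S=2\pi^2\sigma^2dD^2$, the number $\kappa_0$ is at most a structural multiple of $1+\sigma^2$.

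*Part (i).* Apply Theorem 3.5 with $n=n(\delta_N)$ and $b=\beta$. By (13) and (14), the posterior contracts at rate $\delta_N^{\beta/(\beta+\kappa_0)}$. Because $d\le\beta$ and $s\le2\beta$, the reciprocal of the exponent of $N^{-1}$ in this rate is
$$\Big(2+\frac{2d}\beta\Big)\Big(1+\frac{\kappa_0}\beta\Big)\le2+\frac{4d+8\kappa_0}s.$$
So any $\kappa\ge4d+8\kappa_0$ works.

*Part (ii).* Take $b=s$, $n=n(N^{-1/2})$ and $z=(2S)^nN^{-1/2}$. Fix a countable $C^2$-dense subset of $\mathcal T_s$. Let $\hat\theta$ be its first element $\theta$ with $\max_k|\hat\mu(k)-\mu_\theta(k)|\le z/2$, or a fixed element if there is none.

By Proposition 3.4, $\max_k|\hat\mu(k)-\mu_{\theta_0}(k)|\le z/4$ with probability tending to one, uniformly in $\theta_0$. On this event an admissible element exists, because the moments are continuous in $\theta$ by (5). It satisfies $\Delta_n(\hat\theta,\theta_0)\le z$. Now (13) and (14) give the rate $N^{-s/(2s+2\kappa_0)}$. ∎

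### 5.7 Proof of Theorem 3.8

We perturb only the first coordinate. The other coordinates then give independent data with the same law under both hypotheses, so we may take $d=1$.

**Step 1: Two hypotheses.** Let $K\to\infty$ and $\eta=c_0K^{-s}$. Take a periodic $u$ with $\|u\|_\infty=\eta$ and $\|u\|_{C^j}\le C\eta K^j$ for $j\le s$. Put
$$T_0(x)=mx,\qquad H=\mathrm{id}+u,\qquad T_1=H\circ T_0\circ H^{-1}.$$
Then $T_1-T_0=(u(m\,\cdot)-mu)\circ H^{-1}$. The two maps are therefore at distance at least $(m-1)\eta$. The chain rule gives $\|T_1-T_0\|_{C^j}\le C\eta K^j$ for $j\le s$, so both belong to the class when $c_0$ is small and $K$ is large.

Let $P^u$ be the law of $Y_t=H(z_t)+\sigma\varepsilon_t$, where $z_t=m^tz_0$ and $z_0$ is uniform. Then $P^0$ is the law of the data under $T_0$. The law under $T_1$ is within $\|u'\|_\infty=o(1)$ of $P^u$ in total variation. By Pinsker's inequality and the two-point bound (Tsybakov, 2009, Theorem 2.2), a lower bound of order $\eta$ follows once $\mathrm{KL}(P^u,P^0)\le1/8$.

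If $u$ is a single bump of width $1/K$, conditioning on $z_0$ gives
$$\mathrm{KL}(P^u,P^0)\le\frac{N\|u\|_{L^2}^2}{2\sigma^2}\le\frac{CN\eta^2}K.$$
The choice $K\asymp N^{1/(2s+1)}$, with $c_0$ small, proves the theorem with $1$ in place of $\kappa_-$.

From now on let $\sigma\ge1$, and put
$$\kappa_1=\frac{3\sigma^2}{\log m},\qquad u(z)=\eta\sin(2\pi Kz),\qquad K=K_n=\sum_{i<n}m^{2i}.$$

**Step 2: The frequency $K_n$ is nearly invisible.** Write $\varphi=\varphi_\sigma$ and $\chi_k(z)=e^{2\pi ikz}$. We claim that for every $\ell$, every $y_0,\dots,y_{\ell-1}$ and every $i<\ell$,
$$\Big|\int\chi_K(z_i)\,\varphi'(y_i-z_i)\prod_{t\ne i}\varphi(y_t-z_t)\,dz_0\Big|\le4K^{-\kappa_1}\int\prod_t\varphi(y_t-z_t)\,dz_0. \tag{15}$$

Put $b=e^{\pi^2\sigma^2}>10^4$. We use the norm $\|g\|_b=\sum_k|\hat g(k)|b^{|k|}$, which is submultiplicative and dominates the uniform norm. Since $\hat\varphi(k)=b^{-2k^2}$,
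$$\|\varphi(y-\cdot)-1\|_b\le3/b,\qquad\|\varphi'(y-\cdot)\|_b\le1.$$

The transfer operator $\mathcal L$ of $T_0$ sends $\chi_k$ to $\chi_{k/m}$ if $m$ divides $k$, and to zero otherwise. Inspecting these basis vectors gives
$$\|\mathcal Lg\|_b\le\|g\|_b,\qquad\|\mathcal L(\chi_1g)\|_b\le\|g\|_b,\qquad\|\mathcal L^2(\chi_1g)\|_b\le b^{-1}\|g\|_b.$$
For the last bound, note that $|(k+1)/m^2|\le|k|-1$ whenever $m^2$ divides $k+1$. In addition, $\|\mathcal Lg\|_b\le b^{-1}\|g\|_b$ when $\int g=0$.

Integrate out the times $t<i$ by repeated use of $\int f\,(g\circ T_0)=\int(\mathcal Lf)g$. On both sides of (15) this leaves the same positive multiple of a probability density $\pi$, and $\|\pi-1\|_b\le1/b$. To see this by induction, note that multiplication by $\varphi(y-\cdot)$ increases the bound to at most $5/b$. Applying $\mathcal L$ and normalising reduces it to at most $10/b^2$.

Now process the next $2n$ times in pairs, inserting the factor $1$ for times beyond $\ell-1$. In each pair the factors $a,a'$ satisfy $\|a\|_b\le2$ and $\|a'-1\|_b\le3/b$. Because $K_j=1+m^2K_{j-1}$,
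$$\mathcal L\big(a'\mathcal L(a\chi_{K_j}g)\big)=\chi_{K_{j-1}}\,\mathcal L\big(a'\mathcal L(\chi_1ag)\big).$$
Splitting $a'=1+(a'-1)$ gives
$$\big\|\mathcal L\big(a'\mathcal L(\chi_1ag)\big)\big\|_b\le(8/b)\|g\|_b.$$

After $n$ pairs, the function arising on the left of (15) has modulus at most $2(8/b)^n$. The corresponding function on the right is at least $\frac12(1-3/b)^{2n}\ge2^{-n-1}$. The remaining factors are common to both sides and positive. Thus the ratio of the integrals is at most
$$4(16/b)^n\le4e^{-6\sigma^2n}\le4K^{-\kappa_1},$$
which proves (15).

Let $p^u_\ell$ be the density of $\ell$ consecutive observations under $P^u$. Expand the product $\prod_t\varphi(y_t-z_t-u(z_t))$ to first order in $u$, and use (15) and its complex conjugate. For $\ell\eta\le1$ we obtain, uniformly in $y$,
$$p^u_\ell/p^0_\ell=1+O\big(\ell\eta K^{-\kappa_1}+\ell^2\eta^2\big). \tag{16}$$

**Step 3: The distant past is forgotten.** Under $P^u$, the conditional density of $z_t$ given the earlier observations satisfies
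$$\pi_{t+1}\propto\mathcal L(a_t\pi_t),\qquad a_t(z)=\varphi(y_t-H(z)).$$
For $\sigma\ge1$ and large $K$, the function $\log a_t$ is $\frac1{100}$-Lipschitz. By induction, so is $\log\pi_t$.

Let $\pi'_t$ follow the same recursion, restarted from the uniform density at a later time. Up to normalisation, the ratio $g=\pi_t/\pi'_t$ evolves by
$$g\mapsto\frac{\mathcal L(a_t\pi'_tg)}{\mathcal L(a_t\pi'_t)}=\sum_{j<m}w_j(z)\,g\Big(\frac{z+j}m\Big).$$
The weights are positive, sum to one, and satisfy $|w_j'|\le w_j/50$. This operation does not decrease $\inf g$, and it multiplies the Lipschitz constant of $g$ by at most $1/m+1/50\le3/4$.

Consequently, conditioning on only the last $\ell$ observations changes the predictive density of $Y_t$ by a factor $1+O((3/4)^\ell)$. The same holds under $P^0$.

**Step 4: Conclusion.** Take $\ell=\lceil4\log N\rceil$. A predictive density based on at most $\ell$ observations is a ratio of two densities covered by (16). Apply the chain rule for $\mathrm{KL}$, and bound each conditional divergence by the $\chi^2$-divergence. This gives
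$$\mathrm{KL}(P^u,P^0)\le CN\big(\ell^2\eta^2K^{-2\kappa_1}+\ell^4\eta^4+(3/4)^{2\ell}\big).$$

Let $\kappa_2=\min\{s,\kappa_1\}$, and choose $n$ with $K_n\asymp N^{1/(2s+\kappa_2)}$. Then $N\eta^2\asymp K^{\kappa_2}$, and the last bound is
$$O\big(\ell^2K^{-\kappa_1}+\ell^4K^{-s}+N^{-1}\big)=o(1).$$
Since $\eta\asymp N^{-s/(2s+\kappa_2)}$, this and Step 1 prove the theorem. ∎
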